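\documentclass[12pt, oneside, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\red}{red}
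\DeclareMathOperator{\diag}{diag}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\kb}{{\bar k}}
\newcommand{\Zp}{\mathbb{Z}/p\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}

\title[Severi--Brauer varieties]{Determinants of birational maps of Severi--Brauer varieties in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the Severi--Brauer variety of a division algebra of $p$-power degree with a tame valuation. We prove that the valuation of the determinant, taken modulo $p$, extends from the automorphisms of $X$ to a homomorphism on all birational transformations. There is no restriction on the dimension or the characteristic. Over every global or non-archimedean local field, we then decide which Severi--Brauer varieties of dimension at least two have automorphisms that survive in the abelianization of the group of birational transformations: exactly those of division algebras of prime power degree. In prime degree, over a class of Henselian fields, the whole determinant extends and the abelianized automorphism group is a direct summand of this abelianization.
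\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\noindent
Let $X$ be a geometrically rational variety over a field $k$. A first question about the abelianization $\Bir_k(X)^{\ab}$ of its group of birational transformations is what becomes of the automorphisms of $X$. For $\PP^d$ with $d\geq 2$ they are all products of commutators. The abelian quotients constructed for plane Cremona groups in \cite{Zim,LZ}, and in higher dimension in \cite{BLZ,LS,BSY}, count Sarkisov links or exceptional divisors, so they do not see automorphisms.

Kurz \cite{Kurz} discovered that Severi--Brauer surfaces behave differently. Let $A$ be a central simple $k$-algebra of degree $n$ and $X=\SB(A)$ its Severi--Brauer variety, a form of $\PP^{n-1}$. We have $\Aut_k(X)=A^*/k^*$, and the reduced norm defines the \emph{determinant}
\[\det\colon \Aut_k(X)\rightarrow k^*/(k^*)^n .\]
For a division algebra of degree $3$ over a perfect field, Kurz extends $\det$ to $\Bir_k(X)$. Together with a homomorphism of Blanc, Schneider and Yasinsky \cite{BSY}, whose work he continues, this computes $\Bir_k(X)^{\ab}$. His proof checks that the determinant respects every relation between Sarkisov links. For $n\geq4$ there is no classification of the links or of their relations, and we know of no earlier result extending any part of the determinant.

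In this paper we extend the valuation of the determinant by a method that needs neither generators nor relations. Suppose that $A$ is a division algebra and $n$ is a power of a prime $p$. Let $w$ be a valuation on $A$, with restriction $v$ to $k$, and let $\Gamma_k\subseteq\Gamma_A$ be the value groups. Since $v(\Nrd b)=n\,w(b)$, the valuation of the determinant is the same thing as the map $A^*/k^*\to\Gamma_A/\Gamma_k$ induced by $w$. We ask that $w$ be \emph{tame} (Definition \ref{def:tame}). This is automatic if the residue characteristic is not $p$, and also at the places of local and global fields (Lemma \ref{lem:tame}).

\begin{maintheorem}\label{MainA}
Let $A$ be a central division algebra of $p$-power degree over a field $k$, let $w$ be a tame valuation on $A$, and let $X=\SB(A)$. Then the surjection
\[\Aut_k(X)=A^*/k^*\rightarrow \Gamma_A/(\Gamma_k+p\Gamma_A)\]
induced by $w$ extends to a group homomorphism defined on $\Bir_k(X)$.
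\end{maintheorem}

\noindent
The target is non-zero as soon as $\Gamma_A\neq\Gamma_k$. The proof has two steps. Every birational transformation of $X$ reduces to a birational transformation of another Severi--Brauer variety $Y$, and the reduction commutes with an action of $\mu_p$ that records the ramification (Section \ref{sec:red}). An equivariant map of $Y$ is given by forms on which $\mu_p$ acts through a character. When two maps are composed, a common factor has to be cancelled, and this could change the character. The main point is that it never does: an invariant divisor that can be contracted has trivial character (Proposition \ref{prop:contracted}).

We prove this with equivariant Chow groups. Our model is Karpenko's proof that $X$ is incompressible \cite{Kar96,Kar00}, which compares the two projections of a cycle of dimension $n-1$ on $X\times X$. We compare the projections of equivariant cycles of dimension $n-2$, and we use his theorem as an input. The idea of specializing birational maps goes back to Matsusaka and Mumford \cite{MM}.

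Over the fields of arithmetic, Theorem \ref{MainA} leads to a complete answer to the opening question for Severi--Brauer varieties, in the following sense.

\begin{maintheorem}\label{MainB}
Let $X=\SB(A)$ have dimension at least $2$ over a field $k$.
\begin{enumerate}
\item If $A$ is not a division algebra of prime power degree, then $\Aut_k(X)$ is contained in the commutator subgroup of $\Bir_k(X)$.
\item The converse holds if $k$ is a global field, a non-archimedean local field, or $\CC(s,t)$.
\item Let $k$ be global or non-archimedean local, let $A$ be a division algebra of $p$-power degree, and let $\Sigma$ be the non-empty set of places at which $A$ remains a division algebra. There is a homomorphism
\[\Bir_k(X)\rightarrow\bigoplus_{v\in\Sigma}\Zp\]
whose restriction to $\Aut_k(X)$ is the surjective map $b\mapsto (v(\Nrd b))_{v\in\Sigma}$.
\end{enumerate}
\end{maintheorem}

\noindent
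Part (1) shows that Theorem \ref{MainA} has no analogue in other degrees. Over some fields the valuation carries all the information in the determinant, and then we obtain Kurz's extension theorem in every prime degree.

\begin{maintheorem}\label{MainC}
Let $A$ be a central division algebra of prime degree $p$ over a Henselian valued field $k$ of residue characteristic different from $p$, and let $X=\SB(A)$. Assume that the residue field of $k$ is finite of order $q\not\equiv1 \pmod p$, or that it equals the residue ring of $A$. Then $\det$ extends to a homomorphism $\Bir_k(X)\to k^*/(k^*)^p$, and
\[\Aut_k(X)^{\ab}\simeq\Nrd(A^*)/(k^*)^p\]
embeds in $\Bir_k(X)^{\ab}$ as a direct summand.
\end{maintheorem}

\noindent
This applies to $\CC((s))((t))$, and to $\mathbb{Q}_\ell$ for $\ell\not\equiv0,1\pmod p$. We also obtain a splitting theorem for certain centralizers in complex Cremona groups (Corollary \ref{cor:cremona}). We do not compute the whole group $\Bir_k(X)^{\ab}$, and over a general field we extend only the part of the determinant that tame valuations detect.

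\section{Preliminaries}
\noindent
We fix a prime $p$ and write $\Ch$ for Chow groups modulo $p$. The pull-back of a class $c$ to an algebraic closure $\kb$ is denoted by $c_\kb$, and $\PP(V)$ is the space of lines in $V$. We refer to \cite{GS} for the standard facts on central simple algebras.

\subsection{Cycles on Severi--Brauer varieties}
Let $A$ be a central simple $k$-algebra of degree $n$. The variety $X=\SB(A)$ parametrizes the right ideals $I\subset A$ of dimension $n$. It has dimension $d=n-1$, and $b\in A^*$ acts on it by $I\mapsto bI$. Let $\cI\subset A\otimes\cO_X$ be the universal ideal. On $X\times X$ we define the sheaf
\[\cP:=\mathcal{H}om_A(\pr_1^*\cI,\pr_2^*\cI).\]

\begin{lemma}\label{lem:P}
The sheaf $\cP$ is a line bundle, with $\cP_\kb\simeq\cO(1,-1)$. Moreover:
\begin{enumerate}
\item Composition gives an isomorphism $\pr_{12}^*\cP\otimes\pr_{23}^*\cP\simeq\pr_{13}^*\cP$ on $X\times X\times X$.
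\item The projection $\pr_1\colon X\times X\to X$ is the projective bundle of the rank $n$ vector bundle $\mathcal{H}om_A(\cI,A\otimes\cO_X)$, and $\cP$ is its tautological line bundle.
\end{enumerate}
All of this is equivariant for any group scheme acting on $A$ by algebra automorphisms.
\end{lemma}
\begin{proof}
The maps are canonical, so they are equivariant and we can check the statements over $\kb$. There $A=\End(V)$ and $X=\PP(V)$, where a line $x$ corresponds to the ideal $\Hom(V,x)$. Thus $\cI=\cO(-1)\otimes V^\vee$, $\cP=\cO(1,-1)$ and $\mathcal{H}om_A(\cI,A\otimes\cO_X)=\cO(1)\otimes V$, from which both statements follow.
\end{proof}

\begin{theorem}[{\cite[Proposition 2.1.1]{Kar96}}]\label{thm:karpenko}
Let $A$ be a central division algebra of $p$-power degree over any field $k$, and $X=\SB(A)$. Then $c_\kb=0$ for every $c\in\Ch^j(X)$ with $j>0$.
\end{theorem}

\noindent
We recall the proof of the following consequence, since we imitate it in Section \ref{sec:det}.

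\begin{corollary}[\cite{Kar00}]\label{cor:incompressible}
For $X$ as in Theorem \ref{thm:karpenko}, every rational map $X\dashrightarrow X$ is dominant.
\end{corollary}
\begin{proof}
Let $Z$ be the closure of the graph and $\rho=c_1(\cP)$. By Lemma \ref{lem:P} and the projective bundle theorem, $[Z]=\sum_{j=0}^d\pr_1^*(c_j)\rho^j$ with $c_j\in\Ch^{d-j}(X)$. Hence $[Z]_\kb=\lambda\rho_\kb^d$ for some $\lambda\in\Fp$, and the degrees of the two projections of $Z$ are $(-1)^d\lambda$ and $\lambda$ modulo $p$. The first degree is $1$, so the second is not $0$.
\end{proof}

\subsection{Equivariant Chow groups}
Let $\mu=\mu_p$ be the group scheme of $p$-th roots of unity, and $\chi$ its standard character. A linear action of $\mu$ is the same as a grading by $\Zp$, where $\mu$ acts through $\chi^j$ in degree $j$.

For a quasi-projective $k$-scheme $Z$ with an action of $\mu$ we use the equivariant Chow groups $\Ch^\mu_i(Z)$ of \cite{EG} and \cite[Chapter 2]{Tot}. For smooth $Z$ we write $\Ch_\mu^j(Z)$ when we index by codimension. By definition
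\[\Ch_i^\mu(Z)=\Ch_{i+N}\big((Z\times(\Aff^N\setminus\{0\}))/\mu\big),\qquad N\gg0,\]
which also makes sense in characteristic $p$. Invariant closed subschemes have fundamental classes, and linearized vector bundles have Chern classes. Proper push-forward, pull-back between smooth varieties, the projection formula and the projective bundle theorem work as usual, and $\Ch_i^\mu(Z)=0$ for $i>\dim Z$. We put $t=c_1(\chi)$. If $Z$ is smooth and the action is trivial, then
\begin{equation}\label{eq:trivial}
\Ch_\mu^*(Z)=\Ch^*(Z)[t],
\end{equation}
because $(\Aff^N\setminus\{0\})/\mu$ is the complement of the zero section in $\cO_{\PP^{N-1}}(-p)$.

\subsection{Tame valuations}
Let $A$ be a central division $k$-algebra of degree $n$. A valuation on $A$ is a homomorphism $w$ from $A^*$ to an ordered abelian group with $w(a+b)\geq\min(w(a),w(b))$, where $w(0)=\infty$. As in \cite{TW} we use the graded ring
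\[\gr(A)=\bigoplus_{\gamma\in\Gamma_A}\{w\geq\gamma\}/\{w>\gamma\}.\]
Its non-zero homogeneous elements are the leading terms $\tilde b$ of the elements $b\in A^*$, and they are invertible. Hence $\gr(A)$ has a homogeneous basis over $\gr(k)$. Its rank is the product of $|\Gamma_A/\Gamma_k|$ and the residue degree. If $\tilde e_1,\dots,\tilde e_m$ are linearly independent over $\gr(k)$, then
\begin{equation}\label{eq:orth}
w\Big(\sum c_ie_i\Big)=\min_i\big(v(c_i)+w(e_i)\big)\qquad\text{for all } c_i\in k .
\end{equation}
In particular the rank is at most $n^2$.

\begin{definition}\label{def:tame}
The valuation $w$ is \textbf{tame} if $\gr(A)$ has centre $\gr(k)$ and has rank $n^2$ over it.
\end{definition}

\noindent
In that case $|\Gamma_A/\Gamma_k|$ divides $n^2$. The next lemma is well known, see \cite{TW}.

\begin{lemma}\label{lem:tame}
Let $n$ be a power of $p$. The valuation $w$ is tame in the following cases.
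\begin{enumerate}
\item The residue characteristic is not $p$.
\item The field $k$ is local or global, $v$ is a non-archimedean place for which $A_v=A\otimes k_v$ is a division algebra, and $w$ is induced by the valuation of $A_v$. Here $\Gamma_k=n\Gamma_A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Wedderburn's factorization theorem \cite[(16.9)]{Lam}, $\Trd(b)$ is a sum and $\Nrd(b)$ is a product of $n$ conjugates of $b$. So $v(\Trd b)\geq w(b)$, and $\Trd$ induces a $\gr(k)$-linear map $\mathrm{tr}\colon\gr(A)\to\gr(k)$ with $\mathrm{tr}(1)=n\neq0$. If $\tilde b$ is central, all conjugates of $b$ have leading term $\tilde b$, so $n\tilde b=\mathrm{tr}(\tilde b)\in\gr(k)$. Thus the centre is $\gr(k)$.

Let $\tilde e_1,\dots,\tilde e_m$ be a basis of $\gr(A)$. If $m<n^2$, there is $b\neq0$ with $\Trd(be_i)=0$ for all $i$. Then $\mathrm{tr}(\tilde by)=0$ for all $y\in\gr(A)$, which fails for $y=\tilde b^{-1}$.

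(2) Since $A$ is dense in $A_v$, we have $\gr(A)=\gr(A_v)$. By the structure of division algebras over local fields \cite[Chapter 17]{Pie}, this is a skew Laurent polynomial ring $\mathbb{F}_{q^n}[\varpi^{\pm1}]$. Conjugation by $\varpi$ generates $\mathrm{Gal}(\mathbb{F}_{q^n}/\mathbb{F}_q)$, and $\gr(k)=\mathbb{F}_q[\varpi^{\pm n}]$. The claims follow.
\end{proof}

\section{The determinant of an equivariant map}\label{sec:det}

\begin{convention}
In this section $A$ is a central division algebra of $p$-power degree $n$ over an arbitrary field $k$, with a $k$-algebra grading
\[A=\bigoplus_{j\in\Zp}A_j,\qquad A\neq A_0 .\]
The group $\mu$ then acts on $A$ and on $X=\SB(A)$, and diagonally on $X\times X$. We keep the notation $d=n-1$.
\end{convention}

\noindent
Our aim is to extend the degree of homogeneous elements of $A^*$ to all birational maps of $X$ that commute with $\mu$.

\subsection{Equivariant cycles}
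We start with the fixed points of $\mu$. They form $p$ linear subspaces over $\kb$, but a single irreducible variety over $k$.

\begin{lemma}\label{lem:fixed}
\begin{enumerate}
\item There is a graded vector space $V=\bigoplus_{i\in\Zp}V_i$ over $\kb$ with $\dim V_i=n/p$ and a graded isomorphism $A_\kb\simeq\End(V)$.
\item The ring $A_0$ is a division algebra of degree $n/p$ over its centre $L$, which is a separable extension of $k$ of degree $p$.
\item Let $F$ be the Severi--Brauer variety of $A_0$ over $L$, seen as a $k$-scheme with trivial action. There is an equivariant morphism $F\to X$ which over $\kb$ is the inclusion $\bigsqcup_i\PP(V_i)\subset\PP(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $A_\kb=\End(V)$. The action is a homomorphism $\mu\to\PGL(V)$, and pulling back $\GL(V)$ gives a central extension of $\mu$ by $\mathbb{G}_m$. Its commutator pairing is trivial, because $\mu_\kb$ is either a cyclic group or a connected group with \'etale Cartier dual. So the extension is diagonalizable, and therefore split. A splitting gives a grading of $V$ with $(A_j)_\kb=\bigoplus_i\Hom(V_i,V_{i+j})$.

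As $A$ has no zero divisors and $A\neq A_0$, all $A_j$ are non-zero. A non-zero element of $A_1$ is invertible and sends $V_i$ to $V_{i+1}$, so the $V_i$ have equal dimension. This proves (1). The ring $A_0$ is a finite-dimensional domain with $(A_0)_\kb=\prod_i\End(V_i)$, which proves (2).

For an $L$-algebra $R$, the ring $A_0\otimes_LR$ is a direct factor of $A_0\otimes_kR$. A point of $F(R)$ is a right ideal of this factor, and it generates a graded right ideal of $A\otimes_kR$. Over $\kb$ this sends $\Hom(V_i,x)$ to $\Hom(V,x)$ for every line $x\subset V_i$, which proves (3).
\end{proof}

\noindent
The grading of $V$ linearizes $\cO(1)$ on $X_\kb$. With $\xi=c_1(\cO(1))$, the projective bundle theorem gives
\begin{equation}\label{eq:ring}
\Ch_\mu^*(X_\kb)=\Fp[\xi,t]/(Q),\qquad Q=\prod_{i\in\Zp}(\xi+it)^{n/p}.
\end{equation}
Very few of these classes are defined over $k$.

\begin{proposition}\label{prop:rigid}
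For every $c\in\Ch_\mu^j(X)$ we have $c_\kb\in\Fp\cdot t^j$.
\end{proposition}
\begin{proof}
By \eqref{eq:trivial}, the pull-back of $c$ to $F$ is $\sum_{m=0}^j c_mt^{j-m}$ with $c_m\in\Ch^m(F)$. Since $F$ is irreducible, $c_0=\lambda[F]$ for some $\lambda\in\Fp$. Each $\PP(V_i)$ is the base change of $F$ along an embedding $L\to\kb$. Theorem \ref{thm:karpenko}, applied to $A_0$ over $L$, shows that $c_m$ vanishes on $\PP(V_i)$ for $m>0$. So $c_\kb-\lambda t^j$ restricts to zero on every $\PP(V_i)$, with the same $\lambda$ for all $i$.

We have $\Ch^*_\mu(\PP(V_i))=\Fp[\xi,t]/((\xi+it)^{n/p})$. A polynomial representing $c_\kb-\lambda t^j$ is therefore divisible by each $(\xi+it)^{n/p}$. These factors are pairwise coprime, so it is divisible by $Q$.
\end{proof}

\begin{lemma}\label{lem:proj}
For every $z\in\Ch^\mu_{d-1}(X\times X)$ we have $(\pr_{1*}z)_\kb=(-1)^d(\pr_{2*}z)_\kb$.
\end{lemma}
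\begin{proof}
The class $z$ has codimension $d+1$. Let $\rho\in\Ch^1_\mu(X\times X)$ be the first Chern class of $\cP$. By Lemma \ref{lem:P} we can write $z=\sum_{j=0}^d\pr_1^*(c_j)\rho^j$ with $c_j\in\Ch_\mu^{d+1-j}(X)$. Proposition \ref{prop:rigid} gives
\[z_\kb=\sum_{j=0}^d\lambda_j\,t^{d+1-j}\rho_\kb^j,\qquad\lambda_j\in\Fp .\]
Both push-forwards are $\Fp[t]$-linear and lower the codimension by $d$, so they kill $\rho_\kb^j$ for $j<d$. As $\cP_\kb\simeq\cO(1,-1)$, we have $\pr_{1*}\rho_\kb^d=(-1)^d$ and $\pr_{2*}\rho_\kb^d=1$. The two push-forwards of $z_\kb$ are thus $(-1)^d\lambda_dt$ and $\lambda_dt$.
\end{proof}

\begin{definition}
The \textbf{weight} of a $\mu$-linearized line bundle $\cL$ on $X$ is the element $\varepsilon(\cL)\in\Zp$ with $c_1(\cL)_\kb=\varepsilon(\cL)\,t$.
\end{definition}

\noindent
The weight exists by Proposition \ref{prop:rigid}, it is unique by \eqref{eq:ring}, and it is additive in $\cL$. Every linearized line bundle on $X_\kb$ has the form $\cO(m)\otimes\chi^j$, with first Chern class $m\xi+jt$. Since $\xi$ and $t$ are linearly independent, we get
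\begin{equation}\label{eq:weight}
\cL_\kb\simeq\cO(m)\otimes\chi^{\varepsilon(\cL)}\qquad\text{with } p\mid m .
\end{equation}

\subsection{Contracted divisors}
Let $\Bir_k^\mu(X)$ be the group of birational transformations that commute with the action of $\mu$. Equivalently, they preserve the induced grading of the function field. For $h\in\Bir_k^\mu(X)$ we write $U_h$ for its domain of definition. This open set is invariant (in characteristic $p$ every open set is), the morphism $h\colon U_h\to X$ is equivariant, and $X\setminus U_h$ has codimension at least $2$. As $X$ is smooth, a linearized line bundle on $U_h$ extends uniquely to $X$. In this way we regard the pull-back $h^*\cL$ of a linearized line bundle as a linearized line bundle on $X$.

We say that $h$ \emph{contracts} a prime divisor if the image of that divisor has dimension at most $d-2$.

\begin{proposition}\label{prop:contracted}
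Let $h\in\Bir^\mu_k(X)$.
\begin{enumerate}
\item For every linearized line bundle $\cL$ on $X$ we have $\varepsilon(h^*\cL)=\varepsilon(\cL)$.
\item Let $E$ be an invariant divisor on $X$ all of whose components are contracted by $h$. Then $\cO(E)$, with its canonical linearization, has weight $0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By \eqref{eq:weight} we have $(h^*\cL)_\kb\simeq(h^*\cO(1))^{\otimes m}\otimes\chi^{\varepsilon(\cL)}$ with $p\mid m$. Its first Chern class modulo $p$ is $\varepsilon(\cL)\,t$.

(2) Write $E=E_+-E_-$ with $E_\pm$ effective and without common component. The ideal $\cO(-E_+)=\cO(-E)\cap\cO_X$ is invariant, so $E_+$ and $E_-$ are invariant. We may therefore assume that $E$ is effective, and we view it as a closed subscheme, possibly non-reduced.

Let $Z\subset X\times X$ be the schematic closure of the graph of $h|_{E\cap U_h}$. It is invariant and of pure dimension $d-1$. The open set $U_h$ contains all generic points of $E$, so
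\[\pr_{1*}[Z]=[E]=c_1(\cO(E)).\]
The schematic image of $Z$ under $\pr_2$ is an invariant subscheme of dimension at most $d-2$, so $\pr_{2*}[Z]=0$. Lemma \ref{lem:proj} now gives $c_1(\cO(E))_\kb=0$.
\end{proof}

\subsection{The homomorphism}

\begin{definition}
For $g\in\Bir_k^\mu(X)$, let $\cP_g$ be the linearized line bundle on $X$ that extends the bundle $(\mathrm{id},g)^*\cP$ on $U_g$. We put $\delta(g):=\varepsilon(\cP_g)$.
\end{definition}

\begin{theorem}\label{thm:equivariant}
The map $\delta\colon\Bir_k^\mu(X)\to\Zp$ is a group homomorphism. Every non-zero $b\in A_j$ defines an automorphism in $\Bir_k^\mu(X)$, and $\delta(b)=j$.
\end{theorem}
\begin{proof}
Take $g,h\in\Bir_k^\mu(X)$ and consider the invariant dense open set $U=U_h\cap h^{-1}(U_g)$. We pull back the isomorphism of Lemma \ref{lem:P}(1) along $(\mathrm{id},h,gh)\colon U\to X\times X\times X$. This gives an equivariant isomorphism $\cP_h\otimes h^*\cP_g\simeq\cP_{gh}$ over $U$. Its divisor $E$ on $X$ is invariant and supported outside $U$, and
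\[\cP_{gh}\simeq\cP_h\otimes h^*\cP_g\otimes\cO(E)\]
as linearized line bundles on $X$. The generic point of a component of $E$ lies in $U_h$ but not in $U$. So $h$ sends it into $X\setminus U_g$, which has dimension at most $d-2$. Thus every component of $E$ is contracted by $h$. Taking weights and applying both parts of Proposition \ref{prop:contracted}, we find $\delta(gh)=\delta(h)+\delta(g)$.

The group $\mu$ multiplies $b\in A_j$ by scalars, so the automorphism $I\mapsto bI$ commutes with $\mu$. Left multiplication by $b$ is a nowhere vanishing section of $\cP_b=\mathcal{H}om_A(\cI,b\cI)$, and $\mu$ acts on this section through $\chi^j$. Hence $\cP_b\simeq\cO_X\otimes\chi^j$.
\end{proof}

\begin{remark}
Over $\kb$, write $g$ as a polynomial map $G\colon V\to V$ whose components are coprime forms of degree $e$. Then $G$ identifies $(\cP_g)_\kb$ with $\cO(1-e)$. So $\delta(g)$ is determined by the rule $\zeta\circ G\circ\zeta^{-1}=\zeta^{\delta(g)}G$ for $\zeta\in\mu$.
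\end{remark}

\section{Reducing birational maps}\label{sec:red}
\noindent
We now pass from a valued division algebra to a graded one. For this we enlarge the value group of $k$ by a purely transcendental extension, over which the algebra is still a division algebra.

\begin{convention}
In this section $A$ is a central division $k$-algebra of $p$-power degree $n$, with a tame valuation $w$, and $X=\SB(A)$. We fix a surjective homomorphism $\theta\colon\Gamma_A\to\Zp$ that vanishes on $\Gamma_k$. We choose $\gamma_0\in\Gamma_A$ with $\theta(\gamma_0)=-1$, and elements $\gamma_1,\dots,\gamma_r$ that generate $\ker\theta$ together with $\Gamma_k$.
\end{convention}

\noindent
Let $K=k(\tau_0,\dots,\tau_r)$ be a rational function field and $B=A\otimes_kK$. This is the ring of central fractions of $A[\tau_0,\dots,\tau_r]$, so it is a division algebra. We extend $w$ to $B$ by the Gauss formula
\[w\Big(\sum_m b_m\tau^m\Big)=\min_m\big(w(b_m)+m_0\gamma_0+\dots+m_r\gamma_r\big).\]
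We write $O\subset K$ and $\Lambda\subset B$ for the valuation rings, $\fm$ for the maximal ideal of $O$, and $\kappa=O/\fm$. We grade $K$ and $B$ by $\Zp$, putting
\[K_0=k(\tau_0^p,\tau_1,\dots,\tau_r),\qquad K_j=\tau_0^jK_0,\qquad B_j=A\otimes_kK_j .\]
By a \emph{monomial} we mean an element $c\tau^m$ with $c\in k^*$ and $m\in\mathbb{Z}^{r+1}$. Monomials are homogeneous, and their values fill $\Gamma_A$, so $\Gamma_B=\Gamma_K=\Gamma_A$. Moreover
\begin{equation}\label{eq:theta}
\theta(w(c))=-j\qquad\text{for all } c\in K_j\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item The ring $\Lambda$ is an Azumaya algebra over $O$, and $D:=\Lambda/\fm\Lambda$ is a central division $\kappa$-algebra of degree $n$.
\item The rings $O,\Lambda$ and the ideal $\fm$ are graded. The induced grading of $D$ satisfies $\kappa\subseteq D_0\neq D$.
\item If $b\in A^*$ and $c$ is a monomial with $w(cb)=0$, then the residue of $cb$ is a non-zero element of $D_{\theta(w(b))}$.
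\end{enumerate}
\end{lemma}
\begin{proof}
(1) Lift a homogeneous basis of $\gr(A)$ to elements $e_1,\dots,e_{n^2}$ of $A$. They form a $k$-basis satisfying \eqref{eq:orth}. By the Gauss formula, \eqref{eq:orth} remains true for coefficients in $K$. Therefore $\gr(B)=\gr(A)\otimes_{\gr(k)}\gr(K)$. By tameness this ring has centre $\gr(K)$.

After multiplying the $e_i$ by monomials we may assume that they have value $0$. Then they form an $O$-basis of $\Lambda$, and $\fm\Lambda=\{w>0\}$. So $D$ is a division algebra of dimension $n^2$ over $\kappa$. Since $\Gamma_B=\Gamma_K$, the ring $\gr(B)$ is generated by $D$ and $\gr(K)$. A central element of $D$ is thus central in $\gr(B)$, and so lies in $\kappa$. Finally, a finite free algebra over a local ring is Azumaya if its reduction is central simple.

(2) and (3). Every element of $B$ is a polynomial divided by an element of $k[\tau_0^p,\tau_1,\dots,\tau_r]$. The Gauss formula then shows that $w(\sum_jb_j)=\min_jw(b_j)$ for $b_j\in B_j$. So $O$, $\Lambda$ and $\fm$ are graded. By \eqref{eq:theta}, homogeneous units of $O$ have degree $0$, hence $\kappa\subseteq D_0$. Also by \eqref{eq:theta}, the monomial $c$ in (3) has degree $\theta(w(b))$, while $b$ has degree $0$. This proves (3). As $\theta$ is surjective, it also proves $D\neq D_0$.
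\end{proof}

\noindent
Let $\cX$ be the Severi--Brauer scheme of $\Lambda$. It is smooth and proper over $O$, with generic fibre $X_K$ and special fibre $Y=\SB(D)$. The group $\mu$ acts compatibly on $O$ and $\Lambda$, hence on $\cX$. On the generic fibre $X\times_k\operatorname{Spec}K$ it acts through the second factor, which gives the grading $K(X)=\bigoplus_j\tau_0^jK_0(X)$. On $Y$ it acts through the grading of $D$, as in Section \ref{sec:det}.

\begin{lemma}\label{lem:gauss}
The local ring $R$ of $\cX$ at the generic point of $Y$ is a valuation ring of $K(X)$. Both $R$ and its maximal ideal $\fm_R$ are graded. The induced grading of $R/\fm_R=\kappa(Y)$ is the one given by the action of $\mu$ on $Y$.
\end{lemma}
\begin{proof}
For $m\geq0$ let $S_m=H^0(\cX,\omega_{\cX/O}^{-m})$. \'Etale locally on the base, $\cX$ is a projective space. So $S_m$ is a finite free $O$-module whose formation commutes with base change. The action of $\mu$ grades $S_m$, compatibly with the gradings on both fibres.

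Take $f\in K(X)^*$. As $K(X)=K_0(X)\otimes_{K_0}K$, we can write $f=s/s'$ with $s,s'\in S_m\otimes K$ for some $m$ and with $s'$ defined over $K_0$. After multiplying $s$ and $s'$ by a monomial, $s'$ is a homogeneous element of $S_m\setminus\fm S_m$. Write $s=cs''$ with $c\in K^*$ and $s''\in S_m\setminus\fm S_m$. Neither $s'$ nor $s''$ vanishes at the generic point of $Y$, so $f$ is the product of $c$ and a unit of $R$.

It follows that $R$ is a valuation ring, that $f\in R$ exactly when $s\in S_m$, and that $f\in\fm_R$ exactly when $s\in\fm S_m$. The modules $S_m$ and $\fm S_m$ are graded and $s'$ is homogeneous, so $R$ and $\fm_R$ are graded. The residue of $f\in R$ is $(s|_Y)/(s'|_Y)$, which gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:red}
There is a group homomorphism $\red\colon\Bir_k(X)\to\Bir^\mu_\kappa(Y)$ which sends the automorphism given by $b\in A^*$ to the automorphism given by a non-zero element of $D_{\theta(w(b))}$.
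\end{proposition}
\begin{proof}
Take $g\in\Bir_k(X)$. By the valuative criterion of properness, the morphism $\operatorname{Spec}K(X)\to X_K$ defined by $g$ extends to an $O$-morphism $\operatorname{Spec}R\to\cX$. Its restriction to the closed point is a rational map $Y\dashrightarrow Y$ over $\kappa$. As $D$ is a division algebra of $p$-power degree, this map is dominant by Corollary \ref{cor:incompressible}. So the closed point goes to the generic point of $Y$, which means that $g^*(R)\subseteq R$. The same holds for $g^{-1}$, hence $g^*(R)=R$.

Thus $g^*$ induces a $\kappa$-automorphism of $\kappa(Y)$, and we let $\red(g)$ be the corresponding birational map. This is compatible with composition. Since $g$ is defined over $k$, the map $g^*$ preserves the grading of $K(X)$. So $\red(g)$ is equivariant by Lemma \ref{lem:gauss}.

For $b\in A^*$ choose $c$ as in Lemma \ref{lem:order}(3). The unit $cb$ of $\Lambda$ defines an automorphism of $\cX$. It acts as $b$ on $X_K$ and as the residue of $cb$ on $Y$.
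\end{proof}

\begin{proof}[Proof of Theorem \ref{MainA}]
For each $\theta$ as above, Lemma \ref{lem:order} allows us to apply Theorem \ref{thm:equivariant} to the graded $\kappa$-algebra $D$. With Proposition \ref{prop:red} we obtain a homomorphism
\begin{equation}\label{eq:delta}
\delta_\theta:=\delta\circ\red\colon\Bir_k(X)\rightarrow\Zp,\qquad \delta_\theta(b)=\theta(w(b))\quad\text{for } b\in A^* .
\end{equation}
The group $\Gamma_A/(\Gamma_k+p\Gamma_A)$ is a finite $\Fp$-vector space. Choose linear coordinates $\theta_1,\dots,\theta_m$ on it. Then $(\delta_{\theta_1},\dots,\delta_{\theta_m})$ is the required extension.
\end{proof}

\section{Automorphisms in the abelianization of \texorpdfstring{$\Bir_k(X)$}{Bir(X)}}

\subsection{The case where automorphisms vanish}
We call an element of a group \emph{negligible} if it lies in the commutator subgroup. We write $\sim$ for birational equivalence over $k$.

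\begin{lemma}\label{lem:nondivision}
Let $A=M_m(D)$ have degree $n\geq3$, where $m\geq2$ and $D$ is a division algebra of degree $r$. Then $X=\SB(A)$ is birational to $\SB(D)\times\Aff^{n-r}$, and every automorphism of $X$ is negligible in $\Bir_k(X)$.
\end{lemma}
\begin{proof}
Let $Z=\SB(D)$, with universal ideal $\cI$. Projection to the first of the $m$ blocks of coordinates identifies a dense open subset of $X$ with the total space of the vector bundle $\mathcal{H}om_D(\cI,D^{m-1}\otimes\cO_Z)$, of rank $n-r\geq2$. This gives the first claim.

The group $A^*=\GL_m(D)$ is generated by the elementary matrices and the matrices $\diag(1,\dots,1,b)$. The elementary matrices are commutators, since $(m,D)\neq(2,\mathbb{F}_2)$. The matrix $\diag(1,\dots,1,b)$ acts linearly on the fibres of our vector bundle, with constant determinant $c=\Nrd(b)$.

Choose coordinates $z_1,\dots,z_{n-r}$ on the generic fibre. The action is then a product of transvections and of the map $z_1\mapsto cz_1$. A transvection is a translation of one coordinate over the infinite field generated by $k(Z)$ and the other coordinates, so it is a commutator of affine maps. The map $z_1\mapsto cz_1$ is the commutator of $(z_1,z_2)\mapsto(z_1z_2,z_2)$ and $(z_1,z_2)\mapsto(z_1,cz_2)$.
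\end{proof}

\noindent
The next lemma also shows that the homomorphisms $\delta_\theta$ do not extend to $\Bir_k(X\times\Aff^{n-1})$.

\begin{lemma}\label{lem:stable}
Let $A$ be a division algebra of degree $n$, let $L\subset A$ be a separable maximal subfield, and let $b\in L^*$. Then $b\times\mathrm{id}$ is negligible in $\Bir_k(\SB(A)\times\Aff^{n-1})$.
\end{lemma}
\begin{proof}
The torus $T=R_{L/k}\mathbb{G}_m/\mathbb{G}_m$ is open in $\PP(L)$, so $T\sim\Aff^{n-1}$. It acts on $\SB(A)$ with a dense open orbit $P$, which is a $T$-torsor. On $P\times T$ we consider the automorphisms
\[\beta(x,u)=(x,bu),\qquad\sigma(x,u)=(ux,u^{-1}),\qquad\iota(x,u)=(x,u^{-1}).\]
Both $\sigma$ and $\iota$ are involutions, $b\times\mathrm{id}=\sigma\beta\sigma\beta$, and $\iota\beta\iota=\beta^{-1}$. In the abelianization this gives $b\times\mathrm{id}=\beta^2=1$.
\end{proof}

\noindent
For the remaining case we use Koll\'ar's birational description of the Severi--Brauer variety of a tensor product \cite[Theorem 2]{Kol}. We need an equivariant version, which we obtain by adapting his argument with Grassmannians.

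\begin{lemma}\label{lem:composite}
Let $A$ be a division algebra whose degree has two distinct prime factors. Then every automorphism of $X=\SB(A)$ is negligible in $\Bir_k(X)$.
\end{lemma}
\begin{proof}
The field $k$ is infinite, and we can write $A=A'\otimes A''$ with coprime degrees $1<n'<n''$. Put $X'=\SB(A')$ and $X''=\SB(A'')$.

We have $(A^*)^{\ab}=K_1(A)$. As an $A$-bimodule, $A\otimes_{A'}A$ is a sum of $(n'')^2$ copies of $A$. So restriction followed by extension of scalars, $K_1(A)\to K_1(A')\to K_1(A)$, is multiplication by $(n'')^2$. The same holds with the factors exchanged. Hence $(A^*)^{\ab}$ is generated by the images of $A'^*$ and $A''^*$. The elements generating a separable maximal subfield of $A''$ form a dense open set, so every element of $A''^*$ is a product of two of them. It is therefore enough to treat $A'^*$ and $L^*$, for an arbitrary separable maximal subfield $L\subset A''$. Let $T=R_{L/k}\mathbb{G}_m/\mathbb{G}_m$.

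The variety $X$ is a twist of $\PP(V'\otimes V'')$ by a torsor under $\PGL(V')\times\PGL(V'')$, where $\dim V'=n'$ and $\dim V''=n''$. A general tensor is an injective map $V'^\vee\to V''$. Sending it to its image shows that $\PP(V'\otimes V'')$ is birational to the bundle $\PP(V'\otimes\cU)$ over the Grassmannian of $n'$-planes in $V''$, where $\cU$ is the tautological bundle. Choose integers with $in'+jn''=1$ and put
\[\cU_0=\cU\otimes(\det\cU)^{-i}\otimes(\det V'')^{-j}.\]
Replacing $\cU$ by $\cU_0$ does not change the projective bundle. The scalars of $\GL(V'')$ act trivially on $\cU_0$. So $\cU_0$ descends to a $T$-equivariant vector bundle on the twisted Grassmannian $\Gr$ of $A''$.

The torus $T$ acts generically freely on $X''$ and on $\Gr$. For $\Gr$ this holds because the weights of the ratios of Pl\"ucker coordinates generate the character lattice. By descent to a generic quotient, every $T$-equivariant vector bundle on either variety has an invariant basis over a dense open set. We apply this to $\cU_0$ and obtain
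\[X\sim\Gr\times\SB(M_{n'}(A')),\]
where $T$ acts on the first factor only and $A'^*$ acts by automorphisms of the second factor only. By Lemma \ref{lem:nondivision}, the elements of $A'^*$ are negligible, and the second factor is birational to $X'\times\Aff^{n'(n'-1)}$.

The bundle $\PP(\cU_0)$ over $\Gr$ is a twisted flag variety. It is also the bundle of $(n'-1)$-planes in the tangent bundle of $X''$. Trivializing both bundles equivariantly, we get
\[\Gr\times\Aff^{n'-1}\sim X''\times\Aff^{(n'-1)(n''-n')}.\]
Altogether $X\sim X''\times\Aff^{(n'-1)(n''-1)}\times X'$, with $T$ acting on $X''$ only. As $(n'-1)(n''-1)\geq n''-1$, the elements of $L^*$ are negligible by Lemma \ref{lem:stable}.
\end{proof}

\subsection{The case where automorphisms survive}

\begin{proof}[Proof of Theorem \ref{MainB}]
Part (1) consists of Lemmas \ref{lem:nondivision} and \ref{lem:composite}. From now on $A$ is a division algebra whose degree $n\geq3$ is a power of $p$.

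(3) Over a global field, $n$ is the least common multiple of the local indices \cite[Chapter 18]{Pie}. It is a prime power, so it equals one of them. Hence $\Sigma$ is non-empty. It is finite, and it contains no archimedean place since $n\geq3$. For a local field, $\Sigma$ consists of its own valuation.

Normalize each $v\in\Sigma$ to have value group $\mathbb{Z}$. By Lemma \ref{lem:tame} it extends to a tame valuation $w$ of $A$ with $\Gamma_A=\frac1n\mathbb{Z}$. Multiplication by $n$ identifies $\Gamma_A/(\Gamma_k+p\Gamma_A)$ with $\Zp$ and $w(b)$ with $v(\Nrd b)$. We take the sum over $\Sigma$ of the homomorphisms of Theorem \ref{MainA}. Its restriction to $A^*$ is surjective because $A$ is dense in $\prod_{v\in\Sigma}A_v$.

(2) By (3), only $k=\CC(s,t)$ remains. By de Jong's theorem \cite{dJ}, the class of $A$ has order $n$ in the Brauer group. The Brauer group of $\PP^2_\CC$ is trivial, so $\frac np[A]$ has a non-zero residue along some curve $C\subset\PP^2_\CC$. Over the completion at $C$, the class of $A$ still has order $n$. So $A$ remains a division algebra there, and the valuation of $C$ extends to $A$. The extension is tame by Lemma \ref{lem:tame}.

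If $\Gamma_A=\Gamma_k$, the residue ring of $A$ would be a central division algebra of degree $n$ over $\CC(C)$, against Tsen's theorem. So $\Gamma_A/\Gamma_k$ is a non-trivial $p$-group, and Theorem \ref{MainA} applies with a non-zero target.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainC}]
As $k$ is Henselian, its valuation extends to a valuation $w$ on $A$ \cite[Chapter 1]{TW}, which is tame by Lemma \ref{lem:tame}. From $p\,w(b)=v(\Nrd b)$ we get $p\Gamma_A\subseteq\Gamma_k$, and we see that $w$ induces surjections
\[\Aut_k(X)^{\ab}\xrightarrow{\ \det\ }\Nrd(A^*)/(k^*)^p\longrightarrow\Gamma_A/\Gamma_k .\]
The first is injective, since in prime degree every element of reduced norm $1$ is a product of commutators \cite{Wang}.

For the second, take $b$ with $w(b)\in\Gamma_k$. After scaling we may assume $w(b)=0$. The residue of $\Nrd(b)$ is then a $p$-th power. Under the first hypothesis this is true of every element of the residue field. Under the second, $\Nrd(b)$ is a product of $p$ conjugates of $b$, which all have the same residue. By Hensel's lemma $\Nrd(b)\in(k^*)^p$.

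So both maps are isomorphisms. The homomorphism of Theorem \ref{MainA} therefore gives a left inverse of $\Aut_k(X)^{\ab}\to\Bir_k(X)^{\ab}$, and an extension of $\det$.
\end{proof}

\noindent
Using several valuations at once, we can see that the automorphisms may have infinite image in the abelianization.

\begin{example}
Let $n>1$ be a power of $p$ and $\zeta\in\CC$ a primitive $n$-th root of unity. Let $A$ be the division algebra over $k=\CC(s,t)$ generated by $x,y$ with $x^n=s$, $y^n=t$ and $yx=\zeta xy$. For every irrational $\lambda>0$ there is a monomial valuation on $A$ with $w(x)=1$ and $w(y)=\lambda$, and it is tame. Let $\theta$ send $i+j\lambda$ to $j$ modulo $p$. For $m\geq1$ we have $\delta_\theta(x^m+y)=1$ if $m>\lambda$, and $\delta_\theta(x^m+y)=0$ if $m<\lambda$. Letting $\lambda$ vary, we find that the automorphisms $x^m+y$ are linearly independent in $\Bir_k(X)^{\ab}\otimes\Fp$.
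\end{example}

\begin{corollary}\label{cor:cremona}
Let $V=(\CC^p)^{\otimes r}$, and let $H\simeq(\Zp)^{2r}$ be the image in $\PGL(V)$ of the Heisenberg group. Then $H$ is a direct factor of its centralizer $C$ in the Cremona group $\Bir_\CC(\PP(V))$.
\end{corollary}
\begin{proof}
Let $H$ act on $E=\CC(u_1,\dots,u_{2r})$ by multiplying the $u_i$ by the elements of a basis of its character group. Put $k=E^H$ and $A=(\End(V)\otimes E)^H$. Lifts $\tilde h$ of the elements $h\in H$ form a basis of $\End(V)$, and they are eigenvectors for $H$ with pairwise distinct characters. So $A$ has a $k$-basis of elements $b_h=\tilde h\otimes u^{m(h)}$, and $h\mapsto m(h)\bmod p$ is an isomorphism $H\to(\Zp)^{2r}$.

The lexicographically smallest exponent of $u$ defines a valuation on $A$, because leading coefficients are non-zero multiples of the invertible matrices $\tilde h$. So $A$ is a tamely valued division algebra of degree $p^r$, with $\Gamma_A=\mathbb{Z}^{2r}$ and $\Gamma_k=p\mathbb{Z}^{2r}$.

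The variety $X=\SB(A)$ is the quotient of $\PP(V)_E$ by the diagonal action of $H$. This gives a homomorphism $C\to\Bir_k(X)$, which sends $h\in H$ to $b_h$. Composing with Theorem \ref{MainA}, we get a homomorphism $C\to(\Zp)^{2r}$ that is bijective on the central subgroup $H$.
\end{proof}

\noindent
Over a global field our construction does not see the valuation of the determinant at the places where $A$ splits, whereas Kurz's homomorphism for surfaces does. So the following remains open.

\begin{question}
Let $A$ be a division algebra of prime degree $p\geq5$ over an arbitrary field $k$, and $X=\SB(A)$. Does $\det\colon\Aut_k(X)\to k^*/(k^*)^p$ extend to $\Bir_k(X)$?
\end{question}

\noindent
We end with maximal subgroups. Those listed in \cite{Kurz} contain all automorphisms, and the following ones do not.

\begin{corollary}
Let $A$ be a division algebra of $p$-power degree with a tame valuation such that $\Gamma_A\neq\Gamma_k$, and $X=\SB(A)$. Then $\Bir_k(X)$ has a normal subgroup $M$ of index $p$ with $\Bir_k(X)=M\cdot\Aut_k(X)$. In particular $\Bir_k(X)$ is not perfect, and for odd $p$ it is not generated by involutions.
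\end{corollary}
\begin{proof}
The group $\Gamma_A/\Gamma_k$ is a non-trivial $p$-group, so it has a surjection $\theta$ onto $\Zp$. Take for $M$ the kernel of the homomorphism $\delta_\theta$ of \eqref{eq:delta}, which is already surjective on $\Aut_k(X)$.
\end{proof}

\end{document}
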